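\documentclass[fleqn,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{6mm}\noindent{\Large\bf #1}\par\vspace{3mm}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Periodic parabola solitons for the nonautonomous KP equation\\ beyond the Painlev\'e conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known periodic parabola solitons of the (2+1) dimensional nonautonomous Kadomtsev--Petviashvili (KP) equation require two integrability constraints on the coefficients. In this paper both constraints are removed for slowly varying media. We prove that, when the medium changes by an amount of order one at a small rate $\epsilon$, the nonsingular solitons with a parabolic crest persist with an error $O(\sqrt\epsilon)$ in the energy norm. Their parameters obey two explicit algebraic laws, which also decide whether the periodic part survives. The order $\sqrt\epsilon$ is optimal when the mass of the soliton changes, and it improves to $\epsilon$ when the mass is constant.
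\end{abstract}

\head{I. Introduction}

Weakly two-dimensional long waves in fluids and plasmas are governed by the KP equation~\cite{KP,AC}. In the case of positive dispersion it has solitons which are localized in one direction and periodic in another, also called lump chains~\cite{Zaitsev,TM,LGZZ}. An inhomogeneous medium makes the coefficients variable~\cite{DLW}, and we consider the model
\begin{equation}\label{eq}
[u_t+a(t)uu_x+b(t)u_{xxx}]_x+\sigma c(t)u_{yy}+d(t)u_{xy}+[e_1(y,t)+e_2(t)x]u_{xx}+f(t)u_x=0,
\end{equation}
with smooth coefficients, $a,b,c>0$, $\sigma=\pm1$ and $e_1=\alpha_1(t)+\alpha_2(t)y+\alpha_3(t)y^2$. Under two Painlev\'e conditions, Ma, Chen and Yu~\cite{MCY} solved Eq.~(\ref{eq}) with the tau function $b_1e^{g_1}+b_2\cos g_2+b_3e^{-g_1}$, whose phases $g_1,g_2$ are quadratic in $y$. They found that real nonsingular solutions of this form need $\sigma=-1$ and $b_1b_3>0$. We therefore fix $\sigma=-1$. This sign is usually called KP-I, although Ref.~\cite{MCY} calls it KP-II.

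Painlev\'e conditions are exact relations among the coefficients, and they make the equation a point transform of the standard KP equation~\cite{Clarkson,GW}. Even a constant damping added to the standard equation violates them. For nonintegrable perturbations, the slow evolution of KP lumps has been studied by formal asymptotics and numerics~\cite{CGGS,BDHO}. In one space dimension there are rigorous results for KdV solitons in slowly varying media~\cite{DS,Holmer,Munoz}, where an error of order $\sqrt\epsilon$ and the trailing shelf of perturbation theory~\cite{KN} appear. For constant coefficients, Yamazaki~\cite{Yamazaki} studied the stability of the periodic solitons near the line soliton, and Liu and Wei~\cite{LW} proved nondegeneracy and computed the Morse index along the family that is even in $y$. To our knowledge, it has remained unknown whether a periodic parabola soliton survives when the Painlev\'e conditions fail.

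We prove that it does in a slowly varying medium, and we find its law of evolution and the exact order of the error. The theorem is stated at the end of Section II and proved in Sections III and IV. It covers the nonsingular solitons of Ref.~\cite{MCY} in which $g_1$ depends on $x$, that is, Cases 1 and 2 there. Perturbations have the same period along the crest as the soliton, since longer periods are known to produce instability~\cite{PS}.

\head{II. Periodic parabola solitons}

Define the two functions
\begin{align*}
\rho(t)&=\frac{a}{6\,b^{3/4}c^{1/4}}\,e^{-\int(f-2e_2)dt},\\
\alpha_3^*(t)&=\frac1c\Big[\frac{e_2'+e_2^2}{2}-\frac{e_2}{8}\Big(\frac{3b'}{b}+\frac{c'}{c}\Big)+\frac{3}{16}\Big(\frac{b'^2}{b^2}-\frac{c'^2}{c^2}\Big)-\frac{b''}{8b}+\frac{c''}{8c}\Big].
\end{align*}
The Painlev\'e conditions of Ref.~\cite{MCY} are $\rho'=0$ and $\alpha_3=\alpha_3^*$. Neither is assumed below.

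Take a background $\Psi=\Psi_1(t)x+\Psi_2(y,t)$ with $c\Psi_{2,yy}=\Psi_1'+a\Psi_1^2+f\Psi_1$, for instance $\Psi=0$. We use a point transformation of the type in Ref.~\cite{GW},
\begin{equation}\label{tr}
u=\Psi+A(t)\,U(X,Y,T),\qquad X=K(t)x+l(y,t),\qquad Y=\mu(t)y+\mu_0(t),
\end{equation}
where $l$ is quadratic in $y$, $K,\mu>0$, $T(0)=0$, and
\begin{align*}
&K'=-(e_2+a\Psi_1)K,\qquad T'=bK^3,\qquad A=3^{-1/4}K\mu^{1/2}e^{-\int(f-2e_2)dt},\\
&l_t-c\,l_y^2/K+d\,l_y+K(e_1+a\Psi_2)=0,\qquad Y_t+\mu(d-2c\,l_y/K)=0 .
\end{align*}
The last line is a system of ordinary differential equations for the coefficients of $l$ and $Y$. These choices cancel the terms in $U_{XX}$, $U_{XY}$ and $U_X$, and Eq.~(\ref{eq}) becomes
\begin{equation}\label{red}
[U_T+6gUU_X+U_{XXX}]_X-3n^2U_{YY}=0,\qquad n=\frac{\mu}{K^2}\sqrt{\frac{c}{3b}},\quad g=\rho\sqrt n .
\end{equation}
Eliminating $l_{yy}=K\mu'/(2c\mu)$ from the $y^2$ part of the equation for $l$ gives
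\begin{equation}\label{hill}
\frac{d^2}{dT^2}\frac1n=\frac{4c(\alpha_3-\alpha_3^*)-2a\Psi_1\rho'/\rho}{b^2K^6}\cdot\frac1n ,
\end{equation}
and the transformation is valid as long as $1/n>0$. Under the Painlev\'e conditions $\rho$ is constant and $n$ can be taken constant. In general they are two arbitrary functions of $T$.

We work on the cylinder $X\in\mathbb R$, $Y\in\mathbb R/2\pi\mathbb Z$, with the measure $dX\,dY/2\pi$ and the $L^2$ product $\ip{\cdot}{\cdot}$. Let $D=\partial_X^{-1}\partial_Y$, whose symbol on $e^{i\xi X+ijY}$ is $j/\xi$. The energy space $E$ has the norm
\[
\|U\|^2=\|U\|_2^2+\|U_X\|_2^2+\|DU\|_2^2 .
\]
Its weight is $\varpi=1+\xi^2+j^2/\xi^2=1+2|j|+(\xi-|j|/\xi)^2$. Thus $E\subset H^{1/2}$, and $E$ embeds compactly in $L^2_{\rm loc}$. Since $\int\varpi^{-2}d\xi=\frac\pi2(1+2|j|)^{-3/2}$ is summable in $j$, the Hausdorff--Young inequality gives $E\subset L^4$. Put
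\[
H=\int\Big[\frac12U_X^2+\frac32n^2(DU)^2-gU^3\Big],\qquad M=\frac12\ip UU,\qquad P=\frac12\ip U{DU}.
\]
Eq.~(\ref{red}) has the form $U_T=\partial_XH'(U)$. By a \emph{solution} we mean a weakly continuous $E$-valued function with $\frac{d}{dT}\ip U\varphi=-\ip{H'(U)}{\varphi_X}$ for every $\varphi\in L^2$ such that $\varphi_X\in E$.

Now let $k=r+im$ range over the half-disc $\Omega=\{r>0,\ |k|<1\}$, and set
\begin{equation}\label{Qk}
Q_k=2\partial_X^2\log[\cosh rX+\beta\cos(mX+Y)],\qquad \beta^2=\frac{r^2(1-|k|^4)}{r^2+m^2|k|^4},\quad 0<\beta<1 .
\end{equation}
For $g=n=1$ this is the Hirota two-soliton with conjugate wave numbers. It travels with the real velocity $(v_1,v_2)$ given by
\begin{equation}\label{speed}
kv_1+iv_2=F(k):=k^3+3/k .
\end{equation}
For other frozen values of $\rho$ and $n$, the soliton and its velocity are
\[
Q=\frac{\sqrt n}{\rho}\,Q_k(\sqrt nX,Y),\qquad V=(nv_1,n^{3/2}v_2),
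\]
and they satisfy
\begin{equation}\label{stat}
H'(Q)+V_1Q+V_2DQ=0 .
\end{equation}
When $\rho$ and $n$ are constant, Eq.~(\ref{tr}) turns these waves into the nonsingular Cases 1 and 2 of Ref.~\cite{MCY}. The formula for $\beta$ is the implicit constraint of that paper.

We next compute $\cM=M(Q_k)$ and $\cP=P(Q_k)$. Write $\eta_1=\bar\eta_2=kX+iY+\log\beta$ and
\begin{align*}
&\tau(\theta_1,\theta_2)=1+\theta_1e^{\eta_1}+\theta_2e^{\eta_2}+\theta_1\theta_2e^{2rX},\qquad \tau=\tau(1,1),\\
&p_1=\tfrac12(k^{-1}+k),\qquad q_1=\tfrac12(k^{-1}-k),\qquad p_2=-\bar q_1,\qquad q_2=-\bar p_1 ,
\end{align*}
so that $Q_k=2\partial_X^2\log\tau$. The standard wave function~\cite{MJD} of $i\psi_Y+\psi_{XX}+Q_k\psi=0$ is $\psi=e^{\lambda X+i\lambda^2Y+\Xi}$, where $e^\Xi=\tau(\theta_1,\theta_2)/\tau$ and $\theta_\nu=(\lambda-p_\nu)/(\lambda-q_\nu)$. The expansion $\Xi=\sum\Xi_j\lambda^{-j}$ gives
\[
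2\Xi_{1,X}=-Q_k,\qquad 2\Xi_{j+1,X}=-i\Xi_{j,Y}-\Xi_{j,XX}-\sum_{s=1}^{j-1}\Xi_{s,X}\Xi_{j-s,X}.
\]
Hence $\int\Xi_{3,X}=-\cM/4$ and $\int\Xi_{4,X}=i\cP/4$. The limits as $X\to\pm\infty$ give $\int\Xi_{j,X}=-\frac1j\sum_\nu(p_\nu^j-q_\nu^j)$. Therefore
\begin{equation}\label{MP}
\cM=\frac23\Re\Big(k^3+\frac3k\Big)=\frac23r\Big(r^2-3m^2+\frac{3}{|k|^2}\Big),\qquad
\cP=-\Im\Big(k^2+\frac1{k^2}\Big)=2rm\Big(\frac1{|k|^4}-1\Big).
\end{equation}
Since $(k^2+k^{-2})'=2F'/(3k)$ and $F'=3(k^4-1)/k^2\ne0$ in $\Omega$, we have
\begin{equation}\label{jac}
\frac{\partial(\cM,\cP)}{\partial(r,m)}=-\frac{4r|F'(k)|^2}{9|k|^2}<0 .
\end{equation}

In fact $k\mapsto(\cM,\cP)$ is a diffeomorphism of $\Omega$ onto the slit half-plane
\[
\Sigma=\{\cM>0\}\setminus\{\cP=0,\ \cM\le 8/3\}.
\]
Its image lies in $\Sigma$ by Eq.~(\ref{MP}). The image approaches the slit as $|k|\to1$, and $\cM\to0$ as $k$ approaches a nonzero imaginary point. As $k\to0$, we have $\cM^2/4+(\cP/\cM)^2\sim|k|^{-2}$. So the map is a proper local diffeomorphism into a simply connected domain, which proves the claim.

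After scaling, $M(Q)=\sqrt n\,\cM/\rho^2$ and $P(Q)=\cP/\rho^2$, and the mass of the soliton is $\cI=\int Q=4r/\rho$. Keeping $M$ and $P$ at their initial values $M_0$ and $P_0$ leads to the laws
\begin{equation}\label{law}
\cM(k(T))=\frac{\rho(T)^2}{\sqrt{n(T)}}\,M_0,\qquad \cP(k(T))=\rho(T)^2P_0 .
\end{equation}
Let $Q(T)$, $V(T)$ and $\cI(T)$ refer to the parameters $(\rho(T),n(T),k(T))$. A dot denotes $d/dT$.

\vspace{3mm}\noindent{\bf Theorem.} {\it Fix $\Lambda>0$ and a compact set $\mathcal K\subset(0,\infty)^2\times\Omega$. There are constants $C,\Delta_*>0$ with the following property. Let $I=[0,T_*)$, $T_*\le\infty$, let $\epsilon>0$, and suppose that
\begin{equation}\label{slow}
\int_I(|\dot\rho|+|\dot n|)\,dT\le\Lambda,\qquad \sup_I(|\dot\rho|+|\dot n|)+\int_I(|\ddot\rho|+|\ddot n|)\,dT\le\epsilon .
\end{equation}
Let $U_0\in E$ be real, with $M_0=M(U_0)$ and $P_0=P(U_0)$. Suppose that Eq.~(\ref{law}) defines a path $(\rho,n,k)$ in $\mathcal K$, and that $\Delta:=\|U_0-Q(0)\|+\sqrt\epsilon\le\Delta_*$. Then Eq.~(\ref{red}) has a solution on all of $I$ with datum $U_0$, of the form
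\begin{equation}\label{dec}
U(X,Y,T)=(Q(T)+w(T))(X-z_1(T),Y-z_2(T)),
\end{equation}
such that for every $T\in I$:

\noindent{\rm(i)} $\|w(T)\|\le C\Delta$ and $|z(T)-\int_0^TV|\le C(1+\Delta^2T)$;

\noindent{\rm(ii)} if $\cI$ is constant on $I$, then $\|w(T)\|\le C(\|U_0-Q(0)\|+\epsilon)$;

\noindent{\rm(iii)} if $U_0=Q(0)$, then $\|w(T)\|_2\ge C^{-1}|\cI(T)-\cI(0)|^{3/2}(1+T)^{-1/2}$.

\noindent Any solution $\tilde U$ with datum $U_0$ and $\tilde U_X\in L^1_{\rm loc}L^\infty$ equals $U$ on its interval of existence.}

\vspace{3mm}In the original variables, Eq.~(\ref{dec}) reads
\begin{align*}
&u=\Psi+\frac{12b}{a}\big[\log(\cosh g_1+\beta\cos g_2)\big]_{xx}+Aw,\\
&g_1=\sqrt n\,r(X-z_1),\qquad g_2=\sqrt n\,m(X-z_1)+Y-z_2 .
\end{align*}
Condition~(\ref{slow}) holds, up to a constant factor, whenever $\rho$ and $n$ are smooth functions of $\epsilon T$ on a compact interval. For example, take $\Psi=0$, and let $a$, $b$, $c$, $e_2/\epsilon$, $f/\epsilon$ and $\alpha_3/\epsilon^2$ be \emph{any} smooth functions of $\epsilon t$. With $\dot n(0)=O(\epsilon)$, Eq.~(\ref{hill}) gives such an $n$ on every compact interval before the first zero of $1/n$. The functions $d,\alpha_1,\alpha_2$ are unrestricted.

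\head{III. Solitons' stability}

The linearization of Eq.~(\ref{stat}) is
\[
\cL=-\partial_X^2+3n^2D^2+V_1+V_2D-6gQ .
\]

\noindent{\bf Proposition.} {\it Uniformly for parameters in $\mathcal K$, every $w\in E$ satisfies}
\begin{equation}\label{coer}
\ip{\cL w}{w}\ge C^{-1}\|w\|^2-C\big[\ip wQ^2+\ip w{DQ}^2+\ip w{Q_X}^2+\ip w{Q_Y}^2\big].
\end{equation}

By scaling we may take $g=n=1$. The strategy of proving nondegeneracy and then continuing the Morse index from the line soliton is that of Liu and Wei~\cite{LW}, who treated $m=0$. We need all $k\in\Omega$, so we give a direct proof.

\paragraph{(a) The operator without potential.} Put
\[
S_j(\kappa)=\kappa^4-v_1\kappa^2-iv_2j\kappa+3j^2 .
\]
By Eq.~(\ref{speed}), $k$ and $-\bar k$ are roots of $S_1$. The sum and product of the roots show that the others are $\pm(3|k|^{-2}-m^2)^{1/2}-im$. All four are simple and none is imaginary, so $S_1(i\xi)>0$ for real $\xi$.

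The symbol of $\cL+6Q$ is $\ell(\xi,j)=S_j(i\xi)/\xi^2$. We have $\ell(\xi,j)\ge\ell(\xi/j,1)$ for $j\ne0$, and $\ell(\xi,0)\ge v_1=3\cM/(2r)>0$. Hence $\ell$ has a positive lower bound and is comparable with $\varpi$. In particular, the only imaginary root of any $S_j$ is the double root $0$ of $S_0$. Multiplication by $Q$ is compact from $E$ to $E^*$, so $\cL$ is Fredholm with finite Morse index.

Let $\cL\phi=0$ with $\phi\in E$. Inverting $\ell$ repeatedly shows that $\phi,D\phi\in H^\infty$. There is then a smooth, polynomially bounded function $\zeta$ with $\zeta_X=\phi$ and $\zeta_Y=D\phi$, and it satisfies
\[
B\zeta:=\zeta_{XXXX}-[(v_1-6Q)\zeta_X]_X-v_2\zeta_{XY}-3\zeta_{YY}=0 .
\]
For two periodic solutions of this equation, the quantity
\[
W(\zeta,h)=\int_0^{2\pi}\!\big[\zeta_{XXX}h-\zeta_{XX}h_X+\zeta_Xh_{XX}-\zeta h_{XXX}-(v_1-6Q)(\zeta_Xh-\zeta h_X)-v_2\zeta_Yh\big]dY
\]
is independent of $X$.

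\paragraph{(b) Explicit solutions.} For $\kappa\ne0$ and $j\in\mathbb Z$, define $p,q$ by $p-q=\kappa$ and $p^2-q^2=j$, and put
\[
\theta_\nu=\frac{(p-p_\nu)(q-q_\nu)}{(p-q_\nu)(q-p_\nu)},\qquad
h_{\kappa,j}=\frac1\kappa\,\partial_X\Big[e^{\kappa X+ijY}\,\frac{\tau(\theta_1,\theta_2)}{\tau}\Big].
\]
The three-soliton formula~\cite{MJD} says that $\tau+\delta\,e^{\kappa X+ijY-TS_j(\kappa)/\kappa}\tau(\theta_1,\theta_2)$ is a tau function in the frame moving with $Q$. Differentiation at $\delta=0$ gives
\begin{equation}\label{Bh}
Bh_{\kappa,j}=\kappa^{-1}S_j(\kappa)\,\partial_Xh_{\kappa,j}.
\end{equation}

We must locate the roots of $S_j$ at which $\theta_\nu$ has a pole. Note that $S_j(\kappa)/\kappa=\omega(p)-\omega(q)$, where $\omega(p)=4p^3-iv_2p^2-v_1p$. The cubic $\omega-\omega(p_\nu)$ has the roots $p_\nu$, $q_\nu$ and a third root $s_\nu$, and their sum is imaginary. Since
\[
\Re p_1>\Re q_1>0>\Re p_2>\Re q_2 ,
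\]
we get $\Re s_1<0<\Re s_2$. The two triples are disjoint, because one cubic cannot have four roots. So a pole can occur at a root of $S_j$ only if $(p,q)$ is one of
\[
(q_\nu,p_\nu),\qquad(q_\nu,s_\nu),\qquad(s_\nu,p_\nu),\qquad\nu=1,2 .
\]
Call these roots \emph{exceptional}, and let $J$ be their number. The pairs containing $s_\nu$ occur only when $q_\nu^2-s_\nu^2$ is an integer. Their poles are at most simple, since $\partial_\kappa p=-q/\kappa$, $\partial_\kappa q=-p/\kappa$ and $s_\nu\ne0$. The pairs $(q_\nu,p_\nu)$ give simple roots of $S_{\mp1}$.

Fix $X_0$. At a nonzero root $\kappa_0$ of $S_j$ with multiplicity $d_0$, select the Laurent coefficients of $e^{-\kappa X_0}h_{\kappa,j}$ of orders $0,\dots,d_0-1$, omitting the last one if the root is exceptional. At the double root $0$ of $S_0$, select only the constant $1$. By Eq.~(\ref{Bh}), each selected function solves $Bh=0$. It is bounded, with its derivatives, by a polynomial times $e^{X\Re\kappa_0}$. Consequently
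\begin{equation}\label{W0}
W(\zeta,h)=0\quad\text{for every selected }h .
\end{equation}
Indeed, if $\kappa_0\ne0$ we let $X$ tend to the end where $h$ decays. If $h=1$, only derivatives of $\zeta$ occur in $W$, and these decay.

Interchanging $p$ and $q$ in an exceptional pair gives a nonexceptional root $\kappa$, at which $\theta_\nu=0$ and the other $\theta$ is nonzero. Denote the resulting solutions $h_{\kappa,j}$ by $h^1,\dots,h^J$. Each is $O(e^{X\Re\kappa})$ at $-\infty$ and $O(e^{X(\Re\kappa-r)})$ at $+\infty$. Its pairing $W$ with a selected solution tends to zero at $-\infty$ if $\Re(\kappa+\kappa_0)>0$, and at $+\infty$ otherwise. Thus $h^1,\dots,h^J$ satisfy Eq.~(\ref{W0}) in place of $\zeta$, and so does $h^0=1$.

\paragraph{(c) The kernel.} Let $\mathcal H=H^{3/2}\times H^1\times H^{1/2}\times L^2$ be the space of Cauchy data $(h,h_X,h_{XX},h_{XXX})$ on the circle $X=X_0$. As $|j|\to\infty$, the roots of $S_j$ divided by $|j|^{1/2}$ tend to the four fourth roots of $-3$. Hence the normalized data of the functions
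\[
(X-X_0)^se^{\kappa_0(X-X_0)+ijY}/s!,\qquad 0\le s<d_0,
\]
form a Riesz basis of $\mathcal H$, independent of $X_0$. Let $\mathcal T(X_0)$ replace each basis vector by the data of the corresponding selected solution, with the same normalization, and fix the $J+1$ vectors for which none was selected.

At the roots with large $|j|$, both $|p|$ and $|q|$ are of order $|j|^{1/2}$, so
\[
\theta_\nu-1=\frac{\kappa(p_\nu-q_\nu)}{(p-q_\nu)(q-p_\nu)}=O(|j|^{-1/2}).
\]
Moreover, $\tau(\theta_1,\theta_2)/\tau-1$ is the combination of $e^{\eta_1}/\tau$, $e^{\eta_2}/\tau$ and $e^{2rX}/\tau$ with coefficients $\theta_1-1$, $\theta_2-1$ and $\theta_1\theta_2-1$. It follows that $\mathcal T(X_0)-1$ is a finite sum of fixed compact operators, each followed by multiplication by one of these three functions or an $X$-derivative of it. So it is compact and analytic near the real $X_0$-axis, and it tends to zero in norm as $X_0\to-\infty$. By the analytic Fredholm theorem, $\mathcal T(X_0)$ is invertible outside a discrete set. For such $X_0$, the selected data span a closed subspace of codimension $J+1$. Since $W$ is nondegenerate, the smooth data satisfying Eq.~(\ref{W0}) form a space of dimension at most $J+1$.

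The solutions $h^0,\dots,h^J$ have different leading exponentials at $-\infty$, so they are independent. Their Cauchy data $\mathbf h^s$ are independent at every $X_0$, because an analytic solution with zero data vanishes. The data of $\zeta$ therefore equal $\sum a_s(X_0)\mathbf h^s(X_0)$, first outside the discrete set and then everywhere by continuity. All these data solve the same first-order system in $X$. This gives $\sum a_s'\mathbf h^s=0$, so the $a_s$ are constant.

Finally, consider the growth of the $h^s$ whose pairs contain $s_\nu$. Those from $(p_1,s_1)$ and $(s_2,q_2)$ grow at $+\infty$, with the distinct exponentials belonging to $(q_1,s_1)$ and $(s_2,p_2)$, and they decay at $-\infty$. Those from $(s_1,q_1)$ and $(p_2,s_2)$ grow at $-\infty$ with distinct exponentials, and they decay at $+\infty$. None of them can occur in the polynomially bounded $\zeta$. The two remaining solutions, from $(p_\nu,q_\nu)$, are multiples of $\partial_X\partial_{\eta_\nu}\log\tau$ and generate translations. Hence
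\[
\ker\cL=\operatorname{span}\{Q_X,Q_Y\}\qquad\text{for every }k\in\Omega .
\]

\paragraph{(d) The Morse index.} Since the kernel has constant dimension, the index is constant on $\Omega$. We compute it for $m=0$ and small $\beta$, where $r^4=1-\beta^2$, $v_1=r^2+3r^{-2}$ and $v_2=0$.

At $\beta=0$ the soliton is $2\operatorname{sech}^2X$. On the mode $j=0$, $\cL$ is $\cL_0=-\partial_X^2+4-12\operatorname{sech}^2X$, which has the simple eigenvalues $-5,0,3$. On a mode $j\ne0$, the substitution $\phi=\zeta_X$ gives the form of $-\partial_X\cL_0\partial_X+3j^2$. The operator $-\partial_X\cL_0\partial_X$ has at most one negative eigenvalue, because $\cL_0$ has only one. That eigenvalue is $-3$, with eigenfunction $(\operatorname{sech}X)'$. So at $\beta=0$ the operator $\cL$ has one negative eigenvalue, a three-dimensional kernel, and a gap above zero.

For small $\beta>0$, two of the three small eigenvalues are zero, and the third, $\lambda$, is nonzero by (c). Let $\psi_\lambda$ be its normalized eigenfunction. Differentiating Eq.~(\ref{stat}) along the family gives
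\[
\ip{\cL^{-1}Q}{Q}=-\frac{d\cM}{dv_1}=-\frac{r^2-r^{-2}}{r-3r^{-3}}\longrightarrow0\qquad(\beta\to0).
\]
In the spectral decomposition of the left side, the part away from zero tends to its value for the line soliton. That value is $-\frac{d}{dv}(\frac13v^{3/2})|_{v=4}=-1$. The remaining part, $\ip Q{\psi_\lambda}^2/\lambda$, must therefore tend to $1$. Thus $\lambda>0$, and the Morse index is one.

\paragraph{(e) The constraints.} We finish as in Ref.~\cite{GSS}. Differentiating Eq.~(\ref{speed}) gives
\[
\frac{\partial(v_1,v_2)}{\partial(r,m)}=\frac{|F'(k)-v_1|^2}{r}=\frac{|S_1'(k)|^2}{r|k|^2}>0 ,
\]
so $(v_1,v_2)$ are local coordinates. We have $\cL\partial_{v_1}Q=-Q$ and $\cL\partial_{v_2}Q=-DQ$. On the span of these two derivatives, the form of $\cL$ has the matrix $-\partial(\cM,\cP)/\partial(v_1,v_2)$, whose determinant is negative by Eq.~(\ref{jac}). Hence there is a $\psi$ with $\ip{\cL\psi}\psi<0$ and $\cL\psi\in\operatorname{span}\{Q,DQ\}$.

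If $w\perp Q,DQ$, then $\ip{\cL\psi}w=0$. Since the index is one, $\ip{\cL w}w\ge0$, with equality only for $w\in\ker\cL$. As $\cL$ is a compact perturbation of a coercive operator, it is coercive on the orthogonal complement of $Q,DQ,Q_X,Q_Y$. This yields Eq.~(\ref{coer}), and continuity in the parameters makes it uniform on $\mathcal K$. \hfill$\square$

\head{IV. Solutions' persistence}

We now prove the Theorem. Write $\gamma=|\dot\rho|+|\dot n|$ and $\gamma_2=|\ddot\rho|+|\ddot n|$. Constants depend only on $\mathcal K$ and $\Lambda$.

\paragraph{(a) Approximation and modulation.} Let $\Pi_N$ be the Fourier projection onto $|\xi|\le N$, $|j|\le N|\xi|$, and solve
\[
U_T=\partial_X\Pi_NH'(U),\qquad U(0)=\Pi_NU_0 .
\]
This is an ordinary differential equation in $\Pi_NL^2$. It conserves $M$ and $P$, so its solution is global. It also satisfies $\frac d{dT}H(U)=H_T(U)$, where $H_T$ is the derivative through $g$ and $n$ only.

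Fix a compact interval $[0,T_1]\subset I$. The truncation has two effects. The invariants differ from $M_0,P_0$ by $o(1)$ as $N\to\infty$, and testing against $\varphi$ produces the extra term $\ip{H'(U)}{(1-\Pi_N)\varphi_X}$. All functions $\varphi_X$ used below lie in a compact subset of $E$ up to translations, which commute with $\Pi_N$. So this term is uniformly $o(1)$ while $U$ is bounded in $E$. Since $\epsilon>0$ is fixed, these errors are absorbed for large $N$, and we omit them in (a)--(d).

While $U$ is near a translate of $Q(T)$, the implicit function theorem gives the decomposition~(\ref{dec}), with $z\in C^1$ and $w\perp Q_X,Q_Y$. Initially $\|w(0)\|+|z(0)|\le C\|U_0-Q(0)\|$. With $\delta=\dot z-V$, we have
\begin{equation}\label{weq}
w_T=\partial_X(\cL w-3gw^2)+\delta\cdot\nabla(Q+w)-\dot Q .
\end{equation}
Differentiating the two orthogonality conditions gives $|\delta|\le C(\|w\|+\gamma)$. By Eq.~(\ref{law}), $Q+w$ and $Q$ have the same invariants, so
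\begin{equation}\label{quad}
\ip Qw=-M(w),\qquad\ip{DQ}w=-P(w),\qquad\ip{\dot Q}Q=\ip{\dot Q}{DQ}=0 .
\end{equation}

\paragraph{(b) The energy.} Let $\mathcal E=H(U)-H(Q)$. The equality of the invariants and Eq.~(\ref{stat}) give $\mathcal E=\frac12\ip{\cL w}w-g\int w^3$. By Eqs.~(\ref{coer}) and (\ref{quad}), $\mathcal E$ is comparable with $\|w\|^2$ while $w$ is small. Also $\ip{H'(Q)}{\dot Q}=0$, so
\[
\dot{\mathcal E}=H_T(Q+w)-H_T(Q)=\ip{H_T'(Q)}w+O(\gamma\|w\|^2).
\]
The time derivative of Eq.~(\ref{stat}) is $\cL\dot Q+H_T'(Q)+\dot V_1Q+\dot V_2DQ=0$. Using Eq.~(\ref{quad}) again, we obtain
\begin{equation}\label{Edot}
\dot{\mathcal E}=-\ip{\cL\dot Q}w+O(\gamma\|w\|^2).
\end{equation}
The linear term alone would allow $w$ to grow by $\int\gamma$, which is not small. It has to be cancelled.

\paragraph{(c) The correction.} We use a primitive of $\dot Q$. It does not decay behind the soliton, so we cut it off, as is done for the shelf in the KdV problem~\cite{Munoz}.

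More generally, let $h(T)$ be a combination of the first derivatives of $Q$ with respect to its parameters. By Eq.~(\ref{Qk}), $h=h_0(X)+\partial_X^2h_1$, where $h_0$ is the $Y$-mean of $h$ and $h_1$ has zero $Y$-mean. Both decay exponentially with all derivatives. Let $\kappa_1$ bound the coefficients of the combination $h$, and let $\kappa_2$ bound those of $\dot h$ as a combination of first and second derivatives. Take a smooth $\chi$ equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. For $R\ge1$ put
\[
\Theta=-\chi(X/R)\int_X^\infty h_0\,dX'+\partial_Xh_1 .
\]
Then $\Theta_Y=Dh$ and $\Theta_X=h+\Gamma(X)$, with
\[
\|\Gamma\|\le C\kappa_1R^{-1/2},\quad\|\Theta\|_2\le C\kappa_1R^{1/2},\quad\|\Theta\|_\infty+\|\Theta_X\|_\infty\le C\kappa_1,\quad\|\dot\Theta\|_2\le C\kappa_2R^{1/2}.
\]
Eq.~(\ref{weq}) gives
\begin{equation}\label{test}
\frac d{dT}\ip\Theta w=\ip{\dot\Theta}w-\ip{\cL\Theta_X}w+3g\ip{\Theta_X}{w^2}-\delta\cdot\ip{\nabla\Theta}{Q+w}-\ip\Theta{\dot Q},
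\end{equation}
and therefore
\begin{align}
\frac d{dT}\ip\Theta w={}&-\ip{\cL h}w-\delta_1\ip hQ-\delta_2\ip h{DQ}\notag\\
&+O\big(\kappa_2R^{1/2}\|w\|+\kappa_1[R^{-1/2}\|w\|+\|w\|^2+\gamma]\big).\label{test2}
\end{align}

Choose $h=\dot Q$ and $R=1/\epsilon$, so that $\kappa_1=C\gamma$ and $\kappa_2=C(\gamma^2+\gamma_2)$. The terms with $\delta$ vanish by Eq.~(\ref{quad}). Subtracting Eq.~(\ref{test2}) from Eq.~(\ref{Edot}) and using $\gamma\le\epsilon$, we find
\[
\Big|\frac d{dT}\big[\mathcal E-\ip\Theta w\big]\Big|\le C\Big(\gamma+\frac{\gamma_2}{\epsilon}\Big)(\|w\|^2+\epsilon),\qquad|\ip\Theta w|\le C\sqrt\epsilon\,\|w\| .
\]
For a large constant $C_1$, the quantity $\mathcal E-\ip\Theta w+C_1\epsilon$ is comparable with $\|w\|^2+\epsilon$. Since $\int_I(\gamma+\gamma_2/\epsilon)\le\Lambda+1$, Gronwall's inequality gives $\|w\|\le C\Delta$. If $\Delta_*$ is small, continuity keeps the decomposition valid on all of $[0,T_1]$. The constant does not depend on $T_1$.

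If $\cI$ is constant, then $\int h_0=\dot\cI=0$ and no cutoff is needed. Now $\Gamma=0$, the factors $R^{1/2}$ disappear, and $\ip\Theta{\dot Q}=\ip\Theta{\Theta_X}=0$. Eq.~(\ref{test}) gives the same two inequalities with $\|w\|^2+\epsilon^2$ and $\epsilon\|w\|$ on the right. This proves the bound in (ii).

\paragraph{(d) The position.} By Section II, $M$ and $P$ can serve as parameters in place of $k$. Choose $h=\partial_MQ$ and then $h=\partial_PQ$, with $\kappa_1=1$, $\kappa_2=C\gamma$ and $R=\Delta^{-2}$. The pair $(\ip hQ,\ip h{DQ})$ is $(1,0)$ and $(0,1)$, respectively. Since $\cL h\in\operatorname{span}\{Q,DQ\}$, Eq.~(\ref{quad}) gives $\ip{\cL h}w=O(\Delta^2)$. Eq.~(\ref{test2}) becomes
\[
\delta_s=-\frac d{dT}\ip{\Theta_s}w+O(\Delta^2),\qquad|\ip{\Theta_s}w|\le C,\qquad s=1,2 .
\]
Integration gives the second bound in (i).

\paragraph{(e) The limit.} The approximate solutions are bounded in $E$, their time derivatives are bounded in $H^{-2}$, and the shifts $z$ are uniformly Lipschitz. By a diagonal argument, a subsequence converges in $L^2_{\rm loc}$ locally uniformly in time, and weakly in $E$ at each time. The shifts converge locally uniformly. The squares $U^2$ are bounded in $L^2$, so they converge weakly to the square of the limit. The limit is therefore a solution, and it inherits (i) and (ii).

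Let $\tilde U$ be as in the Theorem, and put $h=U-\tilde U$. Test the equation for $h$ with $\Pi_Nh$. The linear part is skew, and letting $N\to\infty$ gives
\[
\frac12\frac d{dT}\|h\|_2^2=3g\int(h^2+2\tilde Uh)h_X=-3g\int\tilde U_Xh^2 .
\]
Gronwall's inequality shows that $h=0$.

\paragraph{(f) The shelf.} Let $U_0=Q(0)$ and $\vartheta=|\cI(T)-\cI(0)|>0$. Take $\varphi=\chi_0(X/R)$, where $\chi_0$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. Since $\|U\|_2$ is bounded,
\[
\frac d{dT}\ip U\varphi=\ip U{\varphi'''}+3g\ip{U^2}{\varphi'}=O(1/R).
\]
By (i), $|z_1|\le C(1+T)$. If $R$ exceeds a large multiple of $1+T$, the soliton part of $\ip U\varphi$ equals $\cI+O(1/R)$ at the times $0$ and $T$. Hence
\[
\vartheta\le C(1+T)/R+CR^{1/2}\|w(T)\|_2 .
\]
The choice $R=C_2(1+T)/\vartheta$, with $C_2$ large, proves (iii). \hfill$\square$

\vspace{3mm}If $\vartheta$ is of order one at a time $T$ of order $1/\epsilon$, then (i) and (iii) show that the error is exactly of order $\sqrt\epsilon$. Retuning $k$ and $z$ cannot reduce it. Indeed, any other soliton within $\sqrt\epsilon$ of $U(T)$ has invariants within $C\sqrt\epsilon$ of $(M_0,P_0)$. Its mass is then $\cI(T)+O(\sqrt\epsilon)$ and its position is $z_1+O(1)$, so the computation in (f) applies to it as well.

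\head{V. Different solutions}

The laws~(\ref{law}) can be solved exactly when their right sides lie in $\Sigma$. This separates the following behaviours.

\vspace{3mm}\noindent\textbf{Case 1: Two different parabola characteristic lines}\\
Here $m\ne0$, or equivalently $P_0\ne0$. The point $(\rho^2M_0/\sqrt n,\rho^2P_0)$ never meets the slit. So \emph{every} pair $\rho,n$ with values in a compact subset of $(0,\infty)$ gives an admissible path $k(T)$. The sign of $m$ is preserved, and $\beta$ stays strictly between $0$ and $1$. Whatever the size of the total change, a sufficiently slow variation can neither make the profile singular nor remove its periodic part.

\vspace{3mm}\noindent\textbf{Case 2: Straight characteristic line for the periodic part}\\
Here $P_0=0$, so $m=0$ for all time, and
\[
r^3+\frac3r=\frac{3\rho^2M_0}{2\sqrt n},\qquad\beta=\sqrt{1-r^4}.
\]
The periodic soliton exists precisely when $\rho^2M_0>\frac83\sqrt n$. At equality, $\beta=0$ and the profile is a parabola soliton without a periodic part. The Theorem applies up to any fixed distance from this threshold.

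As an example, take $a=6$, $b=1$, $c=3$, $d=e_1=e_2=\Psi=0$ and a constant damping $f=\epsilon$, which violates the first Painlev\'e condition. We may choose
\[
T=t,\qquad X=x-\frac{\epsilon y^2}{12(1+\epsilon t)},\qquad Y=\frac{y}{1+\epsilon t},\qquad n=\frac1{1+\epsilon t},\qquad\rho=3^{-1/4}e^{-\epsilon t}.
\]
The law becomes
\[
r^3+\frac3r=\Big(r_0^3+\frac3{r_0}\Big)e^{-2\epsilon t}\sqrt{1+\epsilon t}.
\]
The right side decreases to $4$ at a finite value of $\epsilon t$, so the periodic part fades. Before that value, $r/\rho$ is strictly increasing. Starting from the exact profile, the error at each fixed $\epsilon t>0$ in this range is therefore exactly of order $\sqrt\epsilon$.

\vspace{3mm}\noindent\textbf{Case 3: No shelf}\\
Part (ii) applies when $r/\rho$ is constant, and this does not require integrability. Take $P_0=0$ and any slowly varying $\rho$ for which $r=r_0\rho/\rho(0)$ stays in a compact subset of $(0,1)$. The law of Case 2 then determines $n$, and Eq.~(\ref{hill}) determines $\alpha_3$. In this nonintegrable medium, the solution starting from the exact profile follows the periodic parabola soliton with an error $O(\epsilon)$.

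\head{VI. Conclusions}

Periodic parabola solitons of the nonautonomous KP equation do not depend on the Painlev\'e conditions. In a slowly varying medium they persist in the energy norm, with parameters fixed by Eq.~(\ref{law}) and with positions determined up to $O(1)$ over times of order $1/\epsilon$. For data on the soliton, the error is of the optimal order $\sqrt\epsilon$ when the mass changes, and it is $O(\epsilon)$ when the mass is constant. Solitons with two different parabolas survive every such variation, while those with a straight periodic phase have an explicit threshold.

The global solutions constructed here are finite-energy solutions, and they agree with any smooth solution for as long as it exists. We have not proved that smoothness is preserved for all time. The passage through the threshold of Case 2 and the solitons that are periodic in $x$ are also left open.

\end{document}
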